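\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{MainTheorem}[theorem]{Main Theorem}
\newtheorem{EmbeddingLemma}[theorem]{Embedding Lemma}
\newtheorem{TreeLemma}[theorem]{Perfect Tree Lemma}
\newtheorem{BoundedLemma}[theorem]{Bounded Sets Lemma}
\newtheorem{SeedLemma}[theorem]{Seed Lemma}
\newtheorem{AgreementLemma}[theorem]{Agreement Lemma}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\FP}{\mathbb P}
\newcommand{\FQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\rest}{\restriction}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\W}[1]{\textup{(W$_{#1}$)}}

\title{Indestructible Weakly Compact Cardinals and the Necessity of
Supercompactness under the HOD Hypothesis}
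\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assume that the HOD Hypothesis holds and that no well-ordering of the
reals is ordinal definable from a countable set of ordinals. We prove that
there is an inner model in which every indestructible weakly compact
cardinal is supercompact. Nothing is assumed about how the indestructibility
was obtained. Over these two side conditions, which by themselves have no
large cardinal strength, an indestructible weakly compact cardinal is
therefore equiconsistent with a supercompact cardinal. So is the generic
supercompactness of $\omega_2$ by countably closed forcing.
\end{abstract}

\section{Introduction and Preliminaries}\label{s1}

A weakly compact cardinal $\kappa$ is \emph{indestructible} if it stays
weakly compact after every ${<}\kappa$-directed closed forcing. Laver's
preparation \cite{L} produces one from a supercompact cardinal. Apter and
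Hamkins \cite{AH} proved that a preparation with a closure point below
$\kappa$ can succeed only when $\kappa$ is supercompact in the ground model.
They conjectured that the two notions are equiconsistent.

Previous work on the conjecture, and on its analogue for forcing axioms, is of
two kinds. Some results reach strong compactness or supercompactness, but
assume that the universe extends a given model with the approximation and
cover properties \cite{AH,H03,VW}. Others assume nothing about the origin of
the universe, but give far weaker conclusions. For instance, Jensen,
Schimmerling, Schindler and Steel \cite{JSSS} obtain from an indestructible
weakly compact cardinal an inner model with proper classes of strong and of
Woodin cardinals. Arguments of this second kind run through failures of
square principles, and Blue, Larson and Sargsyan \cite{BLS} have shown that
the failure of square everywhere is weaker than a Woodin limit of Woodin
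cardinals.

In this paper we reach a supercompact cardinal without assuming that the
universe is a forcing extension, and without assuming any approximation or
cover property. We use instead two conditions on ordinal definability. The
first is Woodin's \emph{HOD Hypothesis} \cite{W}. Write $S^\theta_\omega$ for
the set of ordinals below $\theta$ of cofinality $\omega$. An uncountable
regular $\theta$ is \emph{$\omega$-strongly measurable in} HOD if, for some
cardinal $\gamma$ with $(2^\gamma)^{\HOD}<\theta$, HOD contains no partition of
$S^\theta_\omega$ into $\gamma$ sets that are stationary in $V$. The HOD
Hypothesis says that a proper class of regular cardinals are not
$\omega$-strongly measurable in HOD. The second condition is the following,
for an infinite cardinal $\mu$.
\begin{quote}
\W{\mu}\quad $2^{<\mu}=\mu$, and no well-ordering of $P(\mu)$ is ordinal
definable from a set of at most $\mu$ ordinals.
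\end{quote}
The HOD Hypothesis and \W{\omega} both hold after adding $\omega_1$ Cohen
reals to $L$, so together they have no consistency strength beyond ZFC.

Section \ref{s2} proves the Main Theorem: under these conditions, all
indestructible weakly compact cardinals above $\mu$ are supercompact in one
inner model. Section \ref{s3} derives the equiconsistencies, including one for
a reflection principle at $\omega_2$. It also gives a version of the
Apter--Hamkins theorem for homogeneous forcing with no closure point.
\emph{We do not prove the conjecture without the side conditions.} Section
\ref{s4} describes what remains.

The proof draws on several earlier ideas. The generic embeddings we use were
studied by Fuchs \cite{F}. The recovery of $j[\gamma]$ from a stationary
partition is Solovay's, and Woodin used it to prove the HOD Dichotomy
\cite{W}. Club amenable inner models, and the idea of enlarging an inner model
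to secure the approximation property, appear in Goldberg's work \cite{G} on
strongly compact cardinals. Our tree argument is related to Hamkins's Key
Lemma \cite{H01} and to the work of Groszek and Slaman \cite{GrS} on perfect
sets in inner models. The last step, which pulls a measure into an inner model
through its small pieces, follows the Filter Extension Lemma of \cite{AH}.

Our notation follows \cite{J}. Inner models satisfy ZFC and are definable,
possibly from parameters. A forcing is \emph{${\le}\mu$-closed} if every
descending sequence of length at most $\mu$ has a lower bound. Let
$\omega\le\mu<\kappa\le\lambda$ be cardinals. A
\emph{$(\mu,\kappa,\lambda)$-embedding} is an elementary embedding $j:V\to M$
such that
\begin{itemize}
\item $j$ and the transitive class $M$ are definable in an extension $V[g]$ by
${\le}\mu$-closed forcing, and
\item $j$ has critical point $\kappa$, $j(\kappa)>\lambda$, and
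$j[\lambda]\in M$.
\end{itemize}
We call $\kappa$ \emph{generically supercompact by ${\le}\mu$-closed forcing} if
for every $\lambda\ge\kappa$, some ${\le}\mu$-closed forcing adds such an
embedding. This is a first-order property, since $j$ may be replaced by the
ultrapower by the derived $V$-ultrafilter on $P_\kappa\lambda$. For a definable
class $N$, we write $j(N)$ for $\bigcup_\alpha j(N\cap V_\alpha)$.

\section{An Inner Model with Supercompact Cardinals}\label{s2}

\begin{MainTheorem}\label{main}
Assume the HOD Hypothesis and \W{\mu}. Then there is an inner model
$K\supseteq\HOD$ in which every indestructible weakly compact cardinal above
$\mu$ is supercompact. In fact, every cardinal above $\mu$ that is generically
supercompact by ${\le}\mu$-closed forcing is supercompact in $K$.
\end{MainTheorem}

Indestructibility enters only through the following known fact (see
\cite{F}), whose proof we include.

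\begin{EmbeddingLemma}\label{emb}
An indestructible weakly compact cardinal $\kappa$ is generically supercompact
by ${\le}\mu$-closed forcing for every infinite $\mu<\kappa$.
\end{EmbeddingLemma}

\begin{proof}
Fix $\lambda\ge\kappa$, let $I=P_\kappa\lambda$, and let
$g\subseteq\Coll(\kappa,2^{|I|})$ be generic. In $V[g]$, take a transitive model
$X$ of $\mathrm{ZFC}^-$ that has size $\kappa$ and is closed under
${<}\kappa$-sequences. Choose it to contain a bijection $e:\kappa\to\lambda$,
every subset of $I$ in $V$, and every function from $I$ to $\lambda$ in $V$. Since
$\kappa$ is weakly compact in $V[g]$, there is an elementary $k:X\to X'$ with
$X'$ transitive and critical point $\kappa$.

The forcing adds no ${<}\kappa$-sequences of ordinals, so
$I=(P_\kappa\lambda)^X$. The set $k[\lambda]=k(e)[\kappa]$ belongs to $X'$ and has
size $\kappa$ there, so $k[\lambda]\in k(I)$. Put
\[U=\{A\in P(I)^V : k[\lambda]\in k(A)\}.\]
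This is a fine $V$-ultrafilter. It is normal for functions in $V$, and it is
$\kappa$-complete for sequences in $V[g]$. Hence the ultrapower $j:V\to M$ formed
with functions in $V$ is well-founded, it has critical point $\kappa$, and the
identity function represents $j[\lambda]$. As $j[\lambda]\in j(I)$, we also have
$j(\kappa)>\lambda$.
\end{proof}

Only three features of HOD are needed. For an inner model $N$ and a cardinal
$\mu=2^{<\mu}$, consider these conditions, in which ``club'' and ``stationary''
are meant in the sense of $V$.
\begin{enumerate}
\item[(N1)] For every $\delta$ of uncountable cofinality, the set of all
$A\in P(\delta)\cap N$ that contain a club in $\delta$ belongs to $N$.
\item[(N2)] For every infinite cardinal $\gamma$, there are a regular
$\theta>\gamma$ and a partition $\la S_\alpha:\alpha<\gamma\ra\in N$ of
$S^\theta_\omega$ into stationary sets.
\item[(N3)] For every set $T$ of at most $\mu$ ordinals, there is
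$y\subseteq\mu$ such that $y\notin L[A,T]$ for every set of ordinals $A\in N$.
\end{enumerate}
HOD always satisfies (N1), and the HOD Hypothesis gives (N2). If (N3) fails for
HOD at $T$, then every subset of $\mu$ is ordinal definable from $T$, and so is a
well-ordering of $P(\mu)$. Thus \W{\mu} gives (N3). The Main Theorem is therefore
the case $N=\HOD$ of the next theorem, with $\kappa$ taken least. (If there is no
such $\kappa$, take $K=\HOD$.)

\begin{theorem}\label{general}
Suppose that $\mu=2^{<\mu}$ is infinite, that $N$ satisfies
\textup{(N1)--(N3)}, and that $\kappa>\mu$ is generically supercompact by
${\le}\mu$-closed forcing. Then there is an inner model $K\supseteq N$ with the
following properties.
\begin{enumerate}
\item A set of ordinals $X$ is in $K$ if and only if $X\cap a\in N$ for every set
of ordinals $a\in N$ of order type less than $\kappa$.
\item Every $\kappa'\ge\kappa$ that is generically supercompact by
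${\le}\mu$-closed forcing is supercompact in $K$.
\end{enumerate}
\end{theorem}

Fix $\mu$, $N$ and $\kappa$ as in the theorem for the rest of this section. The
obstacle is that a generic embedding $j:V\to M$ depends on the generic filter,
and $M$ may contain new sets that collapse cardinals of $V$. We shall see that
$j(N)$ contains no new subset of $\gamma$ once $j[\gamma]\in j(N)$, and that this
last condition can be arranged for any $\gamma$. Long initial segments of the
models $j(N)$ then agree with one another and lie in $V$. Their union is $K$.

\begin{TreeLemma}\label{tree}
Let $g$ be generic for a ${\le}\mu$-closed forcing, and let $X\subseteq\gamma$ be
in $V[g]$. Suppose that $\cA\in V$ is a family of subsets of $\gamma$ such that
\begin{enumerate}
\item every subset of $\gamma$ of size at most $\mu$ is contained in a member of
$\cA$, and
\item $X\cap a\in N$ for every $a\in\cA$.
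\end{enumerate}
Then $X\in V$.
\end{TreeLemma}

\begin{proof}
Otherwise, fix a name $\dot X$ for a subset of $\gamma$ and a condition $q$ forcing
that $\dot X\notin V$ and that $\dot X\cap a\in N$ for all $a\in\cA$. Work in $V$.
Each condition below $q$ leaves some statement $\xi\in\dot X$ undecided. So we can
choose, by recursion on $s\in2^{<\mu}$, conditions $q_s\le q$ and ordinals
$\xi_s<\gamma$ such that $q_t\le q_s$ whenever $t\supseteq s$, and
\[q_{s^\frown1}\Vdash\xi_s\in\dot X,\qquad
  q_{s^\frown0}\Vdash\xi_s\notin\dot X.\]
At nodes of limit length we take lower bounds. Since $2^{<\mu}=\mu$, there is
$a\in\cA$ containing every $\xi_s$. There is also a set $T$ of $\mu$ ordinals that
codes the function $s\mapsto\xi_s$ together with its domain.

Let $y\in2^\mu$ be arbitrary. The conditions $q_{y\rest\beta}$ for $\beta<\mu$
have a lower bound. Extend it to a condition forcing $\dot X\cap a=\check A$ for
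some particular $A\in N$. Then for all $\beta<\mu$,
\[y(\beta)=1\iff\xi_{y\rest\beta}\in A.\]
This recursion can be carried out in $L[A,T]$, so $y\in L[A,T]$. The set $T$ does
not depend on $y$, and this contradicts (N3).
\end{proof}

The next two lemmas apply to embeddings with any critical point above $\mu$.

\begin{BoundedLemma}\label{bounded}
If $j$ is a $(\mu,\kappa',\lambda)$-embedding and $\beta<\kappa'$, then
$j(N)\cap P(\beta)=N\cap P(\beta)$.
\end{BoundedLemma}

\begin{proof}
If $X\subseteq\beta$ is in $V$, then $j(X)=X$, so $X\in N$ if and only if
$X\in j(N)$. It is therefore enough to show, by induction on $\beta$, that every
$X\in j(N)\cap P(\beta)$ is in $V$. By induction, $X\cap\beta'\in N$ for all
$\beta'<\beta$. If $\beta$ is not a limit ordinal, we are done. If
$\cf(\beta)\le\mu$, then $X$ is a union of at most $\mu$ sets from $V$, so $X\in V$
by the closure of the forcing. If $\cf(\beta)>\mu$, apply the Perfect Tree Lemma
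with $\cA=\{\beta':\beta'<\beta\}$.
\end{proof}

\begin{SeedLemma}\label{seed}
For every $\gamma$ there is $\theta\ge\gamma$ such that $j[\gamma]\in j(N)$ whenever
$j$ is a $(\mu,\kappa',\lambda)$-embedding with $\lambda\ge\theta$.
\end{SeedLemma}

\begin{proof}
We may increase $\gamma$ and assume that it is an infinite cardinal. Take $\theta$
and $\vec S=\la S_\alpha:\alpha<\gamma\ra$ from (N2). Let $j:V\to M\subseteq V[g]$
be as in the statement. Write $j(\vec S)=\la S^*_\alpha:\alpha<j(\gamma)\ra$ and
$\delta=\sup j[\theta]$.

The forcing is countably closed, so it adds no $\omega$-sequence of ordinals. Hence
$\theta$ and $\delta$ have uncountable cofinality in $V[g]$, and $j[\theta]$ is
closed under suprema of $\omega$-sequences there. Also $j[\theta]\in M$. We claim that
\begin{equation}\label{solovay}
j[\gamma]=\{\alpha<j(\gamma): M\models S^*_\alpha\cap\delta
\text{ is stationary in }\delta\}.
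\end{equation}

Suppose that $S^*_\alpha\cap\delta$ is stationary in $M$. Then $S^*_\alpha$
contains a limit point $\eta<\delta$ of $j[\theta]$. This $\eta$ has cofinality
$\omega$, so $\eta=j(\xi)$ for some $\xi\in S^\theta_\omega$. Take $\beta$ with
$\xi\in S_\beta$. Then $\eta\in S^*_{j(\beta)}$, and the pieces are disjoint, so
$\alpha=j(\beta)$.

Conversely, let $\beta<\gamma$ and let $C\in M$ be club in $\delta$. In $V[g]$, the
set $\{\xi<\theta:j(\xi)\in C\}$ is unbounded in $\theta$ and closed under suprema of
$\omega$-sequences. Countably closed forcing preserves the stationarity of subsets
of $S^\theta_\omega$, so this set contains some $\xi\in S_\beta$. Then
$j(\xi)\in C\cap S^*_{j(\beta)}$. This proves \eqref{solovay}.

Finally, $j(\vec S)\in j(N)$, and $j(N)$ satisfies (N1) in $M$. So the right side of
\eqref{solovay} belongs to $j(N)$.
\end{proof}

Call a set of ordinals \emph{small} if its order type is less than $\kappa$. The Seed
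Lemma has the following consequence.
\begin{equation}\label{cover}
\text{Every small set of ordinals is contained in a small set in $N$.}
\end{equation}
Indeed, let $a\subseteq\gamma$ be small. Choose $j$ with critical point $\kappa$ such
that $j[\gamma]\in j(N)$ and $\gamma<j(\kappa)$. Then $j(a)=j[a]\subseteq j[\gamma]$,
and $j[\gamma]$ has order type less than $j(\kappa)$. Now use elementarity.

Define, in $V$,
\[\cN=\{X\subseteq\mathrm{Ord}: X\cap a\in N\text{ for every small }a\in N\},\]
where $X$ ranges over sets. Every set of ordinals in $N$ is in $\cN$. By
\eqref{cover}, every small member of $\cN$ is in $N$. Since $\mu<\kappa$,
\eqref{cover} also allows us to apply the Perfect Tree Lemma with $\cA$ the family
of small subsets of $\gamma$ in $N$. This gives:
\begin{equation}\label{robust}
\parbox{0.84\textwidth}{If $X$ is a set of ordinals in a ${\le}\mu$-closed forcing
extension, and $X\cap a\in N$ for every small $a\in N$, then $X\in\cN$.}
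\end{equation}

\begin{AgreementLemma}\label{agree}
Let $j$ be a $(\mu,\kappa,\lambda)$-embedding, and suppose that $\gamma\le\lambda$
and $j[\gamma]\in j(N)$. Then $j(N)\cap P(\gamma)=\cN\cap P(\gamma)$.
\end{AgreementLemma}

\begin{proof}
Let $X\subseteq\gamma$ be in $\cN$. Then $j(X)\in j(\cN)$. The set $j[\gamma]$ is in
$j(N)$ and has order type $\gamma<j(\kappa)$. Hence $j[X]=j(X)\cap j[\gamma]$ is in
$j(N)$. The increasing enumeration of $j[\gamma]$ is $j\rest\gamma$, which is
therefore also in $j(N)$. So $X\in j(N)$.

Now let $X\subseteq\gamma$ be in $j(N)$, and let $a\in N$ be small. We may assume
$a\subseteq\gamma$, so $a\in j(N)$ by the first paragraph. Let $\pi:a\to\ot(a)$ be the
order isomorphism, which lies in both $N$ and $j(N)$. Then $\pi[X\cap a]$ is a subset
of $\ot(a)<\kappa$ in $j(N)$. It belongs to $N$ by the Bounded Sets Lemma, and hence
$X\cap a\in N$. By \eqref{robust}, $X\in\cN$.
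\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We first construct $K$. Say that a set of ordinals \emph{codes} $x$ if, through
G\"odel pairing, it is a relation on an ordinal isomorphic to the membership relation
on the transitive closure of $\{x\}$. For each cardinal $\nu=\beth_\nu$ above $\kappa$,
let $K_\nu$ be the set of all $x$ coded by a bounded subset of $\nu$ that lies in $\cN$.
This definition takes place in $V$.

Let $j$ be a $(\mu,\kappa,\lambda)$-embedding with $\nu\le\lambda$ and $j[\nu]\in j(N)$.
Such embeddings exist by the Seed Lemma. We claim that
\begin{equation}\label{segment}
K_\nu=(V_\nu)^{j(N)}.
\end{equation}
By the Agreement Lemma, the subsets of $\nu$ in $j(N)$ are exactly those in $\cN$. In
particular they all lie in $V$. It follows that $\nu$ is a cardinal of $j(N)$ and that
$K_\nu=H(\nu)^{j(N)}$. So it suffices to show that $\nu$ is a fixed point of the
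$\beth$ function in $j(N)$.

Let $\beta<\nu$ be infinite, and let $\tau=((2^{|\beta|})^+)^V$, so that $\tau<\nu$. A
$\tau$-sequence of distinct subsets of $\beta$ in $j(N)$ would be coded by a subset of
$\nu$ and would lie in $V$, which is impossible. Thus the ordinal $(2^{|\beta|})^{j(N)}$
has cardinality at most $2^{|\beta|}$ in $V$. By induction on $\alpha<\nu$, the ordinal
$(\beth_\alpha)^{j(N)}$ has cardinality at most $\beth_\alpha$ in $V$, and so it is less
than $\nu$. This proves \eqref{segment}.

Given $\nu<\nu'$, one embedding $j$ witnesses \eqref{segment} for both. Hence
$K_\nu=K_{\nu'}\cap V_\nu$ and $K_\nu\in K_{\nu'}$. Let $K=\bigcup_\nu K_\nu$. By
\eqref{segment}, $K$ is transitive and closed under the G\"odel operations, and each
member of $K$ has a well-ordering in $K$. Every subset of $K$ is contained in some
$K_\nu\in K$. So $K$ is an inner model of ZFC \cite[Theorem 13.9]{J}. By \eqref{segment}
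and the Agreement Lemma, its sets of ordinals are exactly the members of $\cN$, which is
clause (1). Every member of $N$ is coded by a set of ordinals in $N$, so $N\subseteq K$.
Since the small members of $\cN$ are in $N$, we also have
\begin{equation}\label{low}
K\cap P(\beta)=N\cap P(\beta)\qquad\text{for all }\beta<\kappa.
\end{equation}

For clause (2), let $\kappa'\ge\kappa$ be generically supercompact by ${\le}\mu$-closed
forcing, and let $\gamma\ge\kappa'$. By the Seed Lemma, choose a
$(\mu,\kappa',\lambda)$-embedding $j:V\to M\subseteq V[g]$ with $\gamma\le\lambda$ and
$j[\gamma]\in j(N)$. Put $I=(P_{\kappa'}\gamma)^K$. Since $j(N)\subseteq j(K)$ and
$\gamma<j(\kappa')$, we have $j[\gamma]\in j(I)$. In $V[g]$, define
\[U=\{A\in P(I)\cap K: j[\gamma]\in j(A)\}.\]
We show that $U\in K$. Fix an enumeration $\vec A=\la A_\xi:\xi<\rho\ra\in K$ of
$P(I)\cap K$, and let $X=\{\xi<\rho:A_\xi\in U\}$.

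Let $a\subseteq\rho$ be a small set in $N$, let $\beta=\ot(a)$, and let $\pi:a\to\beta$
be the order isomorphism. As $\beta$ is below the critical point of $j$, we have
$j(a)=j[a]$, and $j(\pi)(j(\xi))=\pi(\xi)$ for $\xi\in a$. Therefore
\[\pi[X\cap a]=j(\pi)\bigl[\{\eta\in j(a): j[\gamma]\in j(\vec A)_\eta\}\bigr].\]
Every parameter on the right lies in $j(K)$. So $\pi[X\cap a]$ is a subset of $\beta$ in
$j(K)$. Applying $j$ to \eqref{low} and then using the Bounded Sets Lemma, we get
\[j(K)\cap P(\beta)=j(N)\cap P(\beta)=N\cap P(\beta).\]
Hence $\pi[X\cap a]\in N$, and so $X\cap a\in N$. By \eqref{robust}, $X\in\cN$. Thus
$X\in K$, and $U\in K$.

It is now routine that $U$ is a normal fine measure on $I$ in $K$. It is
$\kappa'$-complete because $j$ has critical point $\kappa'$. It is fine because
$j(\xi)\in j[\gamma]$ for each $\xi<\gamma$. If $f\in K$ satisfies $f(\sigma)\in\sigma$ on
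a set in $U$, then $j(f)(j[\gamma])=j(\xi)$ for some $\xi<\gamma$, so $f$ takes the value
$\xi$ on a set in $U$. Since $\gamma$ was arbitrary, $\kappa'$ is supercompact in $K$.
\end{proof}

\section{Equiconsistencies and the Necessity of Supercompactness}\label{s3}

The side conditions cost nothing in consistency strength even in the presence of
indestructibility, so the Main Theorem is an exact lower bound. Let
$\mathrm{ZFC}^*$ denote ZFC together with the HOD Hypothesis and \W{\omega}.

\begin{theorem}\label{equicon}
For $1\le n\le\omega$, the following theories are equiconsistent.
\begin{enumerate}
\item \textup{ZFC} $+$ there are $n$ supercompact cardinals.
\item $\mathrm{ZFC}^*$ $+$ there are $n$ indestructible weakly compact cardinals.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Main Theorem, a model of (2) has an inner model of (1). For the converse, let
$\la\kappa_i:i<n\ra$ be an increasing sequence of supercompact cardinals. Laver's
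preparation is not homogeneous and may make every real ordinal definable, so we use a
version of it that involves only collapses.

First make the $\kappa_i$ indestructibly supercompact \cite{L,A98}. Then force Reitz's
Continuum Coding Axiom \cite{R}, starting above all of them. This preserves their
supercompactness. In the resulting model, which we call $V$, every set of ordinals is
coded into the continuum function arbitrarily high up. Hence $V\subseteq\HOD^{V[G]}$ for
every set forcing extension $V[G]$.

Let $\ell$ be a partial function, defined at no $\kappa_i$, whose restriction to each
$\kappa_i$ is a Laver function for $\kappa_i$. We get one by concatenating Laver functions
for the $\kappa_i$. Let $\FP$ be the following Easton support iteration of length
$\sup_i\kappa_i$. At stage $0$, force with $\Add(\omega,\omega_1)$. If $\alpha$ is
inaccessible, $\ell[\alpha]\subseteq V_\alpha$, and $\ell(\alpha)$ is a pair
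$\la\theta,\lambda\ra$ of cardinals with $\theta\ge\alpha$, force at stage $\alpha$ with
$\Coll(\alpha,\theta)$. All other stages are trivial. Let $G\subseteq\FP$ be generic.

Fix $\kappa=\kappa_i$ and a cardinal $\theta=\theta^{<\kappa}\ge\kappa$. Laver's argument
shows that $\kappa$ is measurable in $V[G_\kappa][g]$ for generic
$g\subseteq\Coll(\kappa,\theta)$. Namely, let $\lambda=2^\theta$, and take a
$\lambda$-supercompactness embedding $j$ with $j(\ell\rest\kappa)(\kappa)=\la\theta,\lambda\ra$.
Then $j(\FP_\kappa)$ is $\FP_\kappa*\Coll(\kappa,\theta)$ followed by a
${\le}\lambda$-closed tail. Force with this tail, and then with $j(\Coll(\kappa,\theta))$
below the master condition $\bigcup j[g]$. The embedding lifts to $V[G_\kappa][g]$. The
additional forcing is ${\le}\lambda$-closed, so the derived measure on $\kappa$ lies in
$V[G_\kappa][g]$.

Now let $\FQ\in V[G_\kappa]$ be ${<}\kappa$-directed closed, with generic $H$, and take
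$\theta$ as above with $\theta\ge|\FQ|$. The product $\FQ\times\Coll(\kappa,\theta)$ is
forcing equivalent to $\Coll(\kappa,\theta)$ (see \cite{C}). So every $\kappa$-tree in
$V[G_\kappa][H]$ has a cofinal branch in a further ${<}\kappa$-closed extension. A
descending $\kappa$-sequence of conditions that decides the branch level by level then
gives a cofinal branch in $V[G_\kappa][H]$. Thus $\kappa$ is an indestructible weakly
compact cardinal in $V[G_\kappa]$. It remains so in $V[G]$, because the rest of the
iteration is ${<}\kappa$-directed closed.

It remains to check the side conditions in $V[G]$. The forcing $\FP$ is a c.c.c.\ forcing
followed by a countably closed one, so it does not change which ordinals have cofinality
$\omega$. For regular $\theta>|\FP|$, it preserves stationary subsets of $\theta$. So the
partitions of $S^\theta_\omega$ into stationary sets that lie in $V$ keep this property in
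$V[G]$. They belong to $\HOD^{V[G]}$, and the HOD Hypothesis follows.

For \W{\omega}, let $T\in V[G]$ be a countable set of ordinals. Then $T$ lies in the
extension $V_1$ of $V$ by the first $\xi$ Cohen reals, for some $\xi<\omega_1$. Over $V_1$,
the remaining forcing is an Easton support iteration of weakly homogeneous, ordinal
definable posets. Any two of its conditions therefore have extensions with isomorphic cones
\cite{DF}. Hence every real that is ordinal definable from $T$ in $V[G]$ lies in $V_1$. The
next Cohen real does not lie in $V_1$, so no well-ordering of the reals is ordinal definable
from $T$.
\end{proof}

The Main Theorem does not require the generically supercompact cardinal to be inaccessible.
It therefore also determines the strength of a principle about $\omega_2$. K\"onig \cite{K}
showed that the generic supercompactness of $\omega_2$ by countably closed forcing is
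equivalent to his strong game reflection principle.

\begin{theorem}\label{omega2}
The following theories are equiconsistent.
\begin{enumerate}
\item \textup{ZFC} $+$ there is a supercompact cardinal.
\item $\mathrm{ZFC}^*$ $+$ $\omega_2$ is generically supercompact by countably closed forcing.
\end{enumerate}
Moreover, theory \textup{(2)} proves that $\omega_2$ is supercompact in an inner model.
\end{theorem}

\begin{proof}
The last sentence is the Main Theorem with $\mu=\omega$. Conversely, let $\kappa$ be
supercompact, and assume the Continuum Coding Axiom as before. Force with
$\Add(\omega,\omega_1)*\Coll(\omega_1,{<}\kappa)$. The first factor preserves
supercompactness, and $\kappa$ becomes $\omega_2$. A $\lambda$-supercompactness embedding
$j$ of the Cohen extension lifts to the final model after forcing with
$\Coll(\omega_1,[\kappa,j(\kappa)))$, which is countably closed. The side conditions hold by
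the last two paragraphs of the preceding proof.
\end{proof}

We return to the question asked in \cite{AH}: which preparations can make a weakly compact
cardinal indestructible? Iterations of Prikry-type or Namba-type forcing add countable sets
that are not covered by small sets of the ground model, and they generally have no closure
point. The next theorem makes no assumption of closure or of covering at small cardinals.

\begin{theorem}\label{homog}
Let $G$ be generic for a weakly homogeneous set forcing $\FP$. Suppose that in $V[G]$,
\begin{enumerate}
\item $\kappa$ is an indestructible weakly compact cardinal, and
\item for some infinite $\mu=2^{<\mu}<\kappa$, there is no set $T$ of at most $\mu$ ordinals
with $P(\mu)\subseteq V[T]$.
\end{enumerate}
Then $\kappa$ is supercompact in an inner model of $V[G]$ that contains $V$ and has the same
bounded subsets of $\kappa$ as $V$. If $\FP\times\FP$ is $\kappa$-c.c.\ in $V$, then $\kappa$
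is supercompact in $V$ itself.
\end{theorem}

\begin{proof}
The ground model $V$ is definable in $V[G]$ from a parameter \cite{L07}. We apply Theorem
\ref{general} in $V[G]$ with $N=V$. By weak homogeneity, whether a set in $V$ contains a club
of $V[G]$ is decided by the trivial condition. This gives (N1). For the same reason, the set
$S=(S^\theta_\omega)^{V[G]}$ belongs to $V$. If $\theta>|\FP|$ is regular, then $S$ is
stationary in $V$, and Solovay's theorem splits it there into $\theta$ stationary sets. These
remain stationary in $V[G]$, which gives (N2). Hypothesis (2) gives (N3). Theorem
\ref{general} and \eqref{low} now provide the required inner model $K$.

If $\FP\times\FP$ is $\kappa$-c.c., then $\FP$ has the $\kappa$-approximation property
\cite{U}. That is, a set of ordinals in $V[G]$ belongs to $V$ as soon as its intersections
with all sets in $V$ of size less than $\kappa$ do. By clause (1) of Theorem \ref{general},
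$K$ and $V$ then have the same sets of ordinals, so $K=V$.
\end{proof}

Theorem \ref{homog} complements the theorem of Apter and Hamkins and does not contain it,
since theirs needs no homogeneity.

Finally, Apter's constructions of consecutive Ramsey cardinals \cite{A83} pass through a model
of ZFC with infinitely many, or a proper class of, indestructible Ramsey cardinals. In
\cite{AH}, the supercompactness hypotheses of those constructions were shown to be necessary
when that model is built by closure point forcing. Indestructible Ramsey cardinals are
indestructible weakly compact cardinals, so the Main Theorem yields at once the following
version, in which the method of construction is unrestricted.

\begin{theorem}\label{schemata}
Assume the HOD Hypothesis and \W{\mu}. If there are infinitely many indestructible Ramsey
cardinals above $\mu$, then there is an inner model with infinitely many supercompact
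cardinals. If there is a proper class of indestructible Ramsey cardinals, then there is an
inner model with a proper class of supercompact cardinals.
\end{theorem}

\section{Concluding Remarks}\label{s4}

The conjecture of Apter and Hamkins remains open in its unconditional form. The Main Theorem
does restrict any counterexample. Suppose that $\kappa$ is an indestructible weakly compact
cardinal and is not supercompact in any inner model. Then at least one of the following holds.
\begin{enumerate}
\item Every sufficiently large regular cardinal is $\omega$-strongly measurable in HOD.
\item For every infinite $\mu=2^{<\mu}<\kappa$, some well-ordering of $P(\mu)$ is ordinal
definable from a set of $\mu$ ordinals.
\end{enumerate}
By Theorem \ref{general}, the corresponding alternative holds for every inner model
satisfying (N1), and not only for HOD.

We do not know how to remove either case. The HOD Hypothesis can be forced by coding above
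$\kappa$ without harming indestructibility, but the usual coding destroys \W{\mu}. One can
force \W{\omega} by adding Cohen reals, but small forcing destroys indestructibility
\cite{H98}.

The first case is the situation in the model of \cite{BLS}, where square fails everywhere and
every uncountable regular cardinal is $\omega$-strongly measurable in HOD. That model is
forced over a Nairian model. Goldberg and Sargsyan \cite{GS} have since used Nairian models to
obtain infinitely many consecutive measurable cardinals in ZF from a Woodin limit of Woodin
cardinals. So the existence of long runs of consecutive large cardinals, which motivated
\cite{AH}, does not by itself require supercompactness. Our results show that a similar
reduction for indestructible weak compactness, or for strong game reflection, would have to
give up one of our two side conditions.

\end{document}
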